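# A short proof of Kuznetsov's theorem on cubic fourfolds containing a plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov proved that the K3 category of a general cubic fourfold containing a plane is the derived category of a twisted K3 surface. We give a short proof that does not use his theorem on quadric fibrations. It rests on one four-term exact sequence of vector bundles and one exceptional pair, and it gives the equivalence by a single vector bundle on the blow-up of the plane. The same method gives a short proof of his theorem on singular cubics.

## 1. Introduction

As in [K2], the ground field $k$ is algebraically closed of characteristic zero. All functors are derived. For a cubic fourfold $Y\subset\mathbb P^5$ put
$$\mathcal A_Y=\{A\in D^b(Y):\ \operatorname{RHom}(\mathcal O_Y(a),A)=0\text{ for }a=0,1,2\}.$$

Suppose that $Y$ is smooth and contains a plane $P$. Let $\sigma:X\to Y$ be the blow-up of $P$, with exceptional divisor $D$. Projection from $P$ gives a quadric surface fibration $\pi:X\to\mathbb P^2$. Let $\mathcal B_0$ be its even Clifford algebra and $\mathcal E$ its rank four Clifford bundle on $X$. Both are defined in §3.

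**Theorem A** (Kuznetsov [K2, Theorem 4.3], with a simpler functor).

(a) *The functor*
$$\mathcal A_Y\longrightarrow D^b(\mathbb P^2,\mathcal B_0),\qquad A\longmapsto \pi_*\big(\mathcal E^\vee(D)\otimes\sigma^*A\big)$$
*is an equivalence.*

(b) *Suppose that all fibres of $\pi$ have rank at least $3$. Let $S\to\mathbb P^2$ be the double cover branched along the discriminant. Let $\mathcal B$ be the Azumaya algebra on $S$ associated with the $\mathbb P^1$-fibration of lines in the fibres of $\pi$. Then $S$ is a K3 surface and $\mathcal A_Y\simeq D^b(S,\mathcal B)$.*

We also reprove the other theorem proved in [K2]. (Its theorem on Pfaffian cubics is quoted there from earlier work, and we do not treat it.)

**Theorem B** ([K2, Theorem 5.2]). *Let $Y=\{z_0F_2+F_3=0\}$, where $F_d$ is a form of degree $d$ in $z_1,\dots,z_5$ and $S=\{F_2=F_3=0\}\subset\mathbb P^4$ is a smooth K3 surface. Then there are functors $\rho_*:D^b(S)\to\mathcal A_Y$ and $\rho^*:\mathcal A_Y^{\rm perf}\to D^b(S)$ such that $\rho^*$ is both left and right adjoint to $\rho_*$, and $\rho_*\rho^*\cong\mathrm{id}$.*

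### Previous proofs

Kuznetsov's proof of Theorem A has two parts. The first is his decomposition of the derived category of a quadric fibration [K1, Theorem 4.2], later extended in [ABB]. Following Kapranov [Ka], it is proved by Koszul duality for sheaves of graded algebras and a resolution of the diagonal. The second part is a seven-step chain of mutations, which yields a functor given by a three-term complex. For a textbook account of the theorem, see [H2, Chapter 7].

Moschetti [Mo] and Xie [X] build on this result to remove the rank hypothesis in (b), replacing $S$ by its resolution. Cheng and Olander [CO] treat all characteristics. They analyse quadric fibrations by hyperbolic reduction, moduli stacks of spinor sheaves and descent.

Equivalences of this kind can also be obtained by realizing the K3 surface as a moduli space of objects in $\mathcal A_Y$. See [AL] for Pfaffian cubics and [BLM+, Proposition 33.1] in general. That route needs a (twisted) universal family, the Bondal–Orlov criterion, and the theorems that $\mathcal A_Y$ is 2-Calabi–Yau and indecomposable.

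The proof of Theorem B in [K2] uses the theory of Lefschetz categorical resolutions and six steps of mutations. Fietz [F] treats the cuspidal case.

### What is new

The contribution is the proof, which simplifies both parts of Kuznetsov's argument.

1. **The quadric fibration theorem is replaced by half a page.** A four-term sequence shows that $\pi_*\mathcal Hom(\mathcal E,-)$ is simply $\pi_*$ on the relevant subcategory $\mathcal U\subset D^b(X)$. This gives both full faithfulness and generation, with no case distinction for singular fibres.
2. **The chain of mutations is replaced by one observation.** The categories $\mathcal U$ and $\mathcal A_Y$ are the left and right orthogonals of the same exceptional pair in a subcategory of $D^b(X)$. This is why the functor in (a) has no correction terms.

We use no Koszul duality, resolution of the diagonal of a quadric, moduli theory, Bondal–Orlov criterion or Calabi–Yau property. No result of [K1] or [K2] is assumed.

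The bundle $\mathcal E$ and the functor $\Phi$ below are Kuznetsov's, up to twist, as is the idea of comparing the two categories on $X$. The link between Ulrich sheaves on quadrics and Clifford modules goes back to Buchweitz, Eisenbud and Herzog [BEH]. For vector bundles on smooth quadric fibrations, see Mondal and Mukherjee [MM].

## 2. Standard tools

Besides Serre–Grothendieck duality, we use three textbook facts about smooth projective varieties; see [H1]. For a set $\mathcal G$ of objects, $\mathcal G^\perp$ consists of the $F$ with $\operatorname{RHom}(G,F)=0$ for all $G\in\mathcal G$. The left orthogonal ${}^\perp\mathcal G$ is defined symmetrically.

**(T1) Projective bundles** (Beilinson [Be], Orlov [O]). If $p:\mathbb P\to Z$ is the projectivization of a bundle of rank $n+1$, then for every $m$
$$D^b(\mathbb P)=\langle\, p^*D^b(Z)(m),\ \dots,\ p^*D^b(Z)(m+n)\,\rangle .$$
In particular, any $n+1$ consecutive line bundles generate $D^b(\mathbb P^n)$.

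**(T2) Blow-ups** (Orlov [O]). Let $\sigma:X\to Z$ be the blow-up of a smooth subvariety $C$ of codimension $2$, with exceptional divisor $i:D\to X$ and projection $r:D\to C$. Then:

- $\sigma_*\mathcal O_X=\mathcal O_Z$, and the right adjoint $\sigma^!=\sigma^*(-)(D)$ of $\sigma_*$ is fully faithful;
- $G\mapsto (i_*r^*G)(D)$ is an equivalence $D^b(C)\to\ker\sigma_*$;
- $(\ker\sigma_*)^\perp=\sigma^!D^b(Z)$.

This is the usual decomposition $\langle\sigma^*D^b(Z),\,i_*r^*D^b(C)\rangle$, tensored by $\mathcal O(D)$.

**(T3) The two orthogonals** (Bondal [Bo]). Let $\mathcal T\subset D^b(X)$ be a full triangulated subcategory containing an exceptional pair $(G_1,G_2)$. This means $\operatorname{RHom}(G_i,G_i)=k$ and $\operatorname{RHom}(G_2,G_1)=0$. Put $\mathcal G=\langle G_1,G_2\rangle$. Both orthogonals of $\mathcal G$ in $\mathcal T$ map equivalently to $\mathcal T/\mathcal G$. The resulting equivalence is
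$$\mathbb L=\mathbb L_{G_1}\mathbb L_{G_2}:\ \mathcal T\cap{}^\perp\mathcal G\ \xrightarrow{\ \sim\ }\ \mathcal T\cap\mathcal G^\perp,\qquad \mathbb L_GF=\operatorname{Cone}\big(\operatorname{RHom}(G,F)\otimes G\to F\big).$$
The natural map $F\to\mathbb LF$ has its cone in $\mathcal G$.

## 3. The quadric fibration

### Setup

Choose coordinates $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$ with $P=\{y=0\}$, and let $f(x,y)$ be the equation of $Y$. The blow-up of $\mathbb P^5$ along $P$ is the bundle $p:\mathbb P\to\mathbb P^2$ of lines in $E=\mathcal O^{3}\oplus\mathcal O(-1)$. It has base coordinates $u$ and fibre coordinates $(x,t)$, with $y=tu$. The strict transform $\iota:X\hookrightarrow\mathbb P$ is the zero locus of the quadratic form
$$q:E\to\mathcal O(1),\qquad q_u(x,t)=f(x,tu)/t,$$
and $\pi=p\iota$.

*No $q_u$ is zero.* Otherwise $Y$ would contain a $\mathbb P^3$, so $f=l_1g_1+l_2g_2$ with $l_1,l_2$ linear. Then $Y$ would be singular along the nonempty set $\{l_1=l_2=g_1=g_2=0\}$.

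Let $H$ and $h$ be the pullbacks of the hyperplane classes of $\mathbb P^5$ and $\mathbb P^2$, and write $F(a,b)=F\otimes\mathcal O(aH+bh)$. On $X$ we have
$$D=H-h,\qquad K_X=-3H+D=-2H-h .$$

The Clifford algebra of $q$ [BK] is the graded algebra
$$\bigoplus_{n\in\mathbb Z}\mathcal B_n=\Big(T(E)\otimes\bigoplus_{m\in\mathbb Z}\mathcal O(m)\Big)\Big/\big(e\otimes e-q(e)\big),\qquad \deg E=1,\quad\deg\mathcal O(m)=2m .$$
Where $\mathcal O(1)$ is trivialized, $\mathcal B_n$ is the even or odd part of the ordinary Clifford algebra, with its usual basis of ordered monomials. As no $q_u$ is zero, $E$ has local sections $e$ with $q(e)$ invertible. These are units of the Clifford algebra, so $\mathcal B_{-1}$ is a locally free left $\mathcal B_0$-module. We write $D^b(\mathbb P^2,\mathcal B_0)$ for the bounded derived category of coherent right $\mathcal B_0$-modules.

Let $v$ be a local generator of the tautological subbundle $\mathcal O(-H)\subset p^*E$. Then $v^2=q(v)$ is a local equation of $X$. So right multiplication by $v$ is injective, and its cokernel is a sheaf on $X$:
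$$0\to p^*\mathcal B_{-1}(-H)\xrightarrow{\ \cdot v\ }p^*\mathcal B_0\to\iota_*\mathcal E\to0. \tag{1}$$
This defines a left $\pi^*\mathcal B_0$-module $\mathcal E$ with a distinguished section $1$.

### The four-term sequence

**Lemma 1.** *The sheaf $\mathcal E$ is a vector bundle on $X$, and there is an exact sequence*
$$0\to\mathcal O(-2,2)\to(\pi^*E)(-1,2)\to\mathcal E^\vee\xrightarrow{\ \mathrm{ev}_1\ }\mathcal O_X\to0. \tag{2}$$

*Proof.* Locally on $X$, complete $v$ to a basis $e_1,e_2,e_3,v$ of $\pi^*E$. The Clifford algebra has basis $e_I,\ e_Iv$ for $I\subset\{1,2,3\}$. Since $v^2=0$ on $X$, the left ideal generated by $v$ is spanned by the $e_Iv$. Hence $\mathcal E$ is free with basis $1,\ e_1e_2,\ e_1e_3,\ e_2e_3$.

Put $W=\pi^*E/\mathcal O(-H)$. It has rank $3$ and determinant $\mathcal O(1,-1)$. For sections $e,e'$ of $\pi^*E$, the product $ee'$ vanishes in $\mathcal E/\mathcal O_X$ if $e'=e$ or $e'=v$. So multiplication induces a map $(\Lambda^2W)(0,-1)\to\mathcal E/\mathcal O_X$, and the basis shows that it is an isomorphism. Therefore
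$$\ker(\mathrm{ev}_1)=(\Lambda^2W^\vee)(0,1)=W(-1,2),$$
and (2) follows from the definition of $W$. ∎

### Ulrich complexes are Clifford modules

Consider the category of relative Ulrich complexes
$$\mathcal U=\{F\in D^b(X):\ \pi_*(F(-H))=\pi_*(F(-2H))=0\}$$
and the adjoint functors $\Phi\dashv\Theta$ given by
$$\Phi(M)=\pi^*M\otimes_{\pi^*\mathcal B_0}\mathcal E,\qquad\Theta(F)=\pi_*(\mathcal E^\vee\otimes F).$$

**Proposition 2.** *The functors $\Phi$ and $\Theta$ are mutually inverse equivalences between $D^b(\mathbb P^2,\mathcal B_0)$ and $\mathcal U$.*

*Proof.* Tensor (2) with $F\in\mathcal U$ and apply $\pi_*$. The first two terms give zero by the projection formula, so
$$\mathrm{ev}_1:\Theta(F)\xrightarrow{\ \sim\ }\pi_*F\qquad\text{for all }F\in\mathcal U. \tag{3}$$

For $M\in D^b(\mathbb P^2,\mathcal B_0)$, tensoring (1) with $p^*M$ over $p^*\mathcal B_0$ gives a triangle
$$p^*(M\otimes_{\mathcal B_0}\mathcal B_{-1})(-H)\to p^*M\to\iota_*\Phi M .$$
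In particular $\Phi M$ is bounded. Since $p_*\mathcal O(-aH)=0$ for $a=1,2,3$, the triangle shows that $\Phi M\in\mathcal U$, and that the map $M\to\pi_*\Phi M$, $m\mapsto m\otimes1$, is an isomorphism. This map is the unit $M\to\Theta\Phi M$ followed by (3). So the unit is an isomorphism.

Now let $F\in\mathcal U$, and let $C\in\mathcal U$ be the cone of the counit $\Phi\Theta F\to F$. Since the unit is an isomorphism, $\Theta C=0$. By (3), $\pi_*C=0$. Thus $p_*(\iota_*C(-aH))=0$ for $a=0,1,2$, and (T1) gives $\iota_*C\cong p^*G(-H)$ for some $G\in D^b(\mathbb P^2)$. The support of $C$ is therefore a union of fibres of $p$. But $X$ contains no fibre of $p$, so $C=0$. ∎

## 4. Proof of Theorem A(a)

Define sheaves $N_a=\mathcal O_D(a,-1)$. They fit into exact sequences
$$0\to\mathcal O(a-1,0)\to\mathcal O(a,-1)\to N_a\to0. \tag{4}$$
Under (T2), $N_a$ corresponds to $\mathcal O_P(a-1)$. Hence $N_0,N_1,N_2$ are exceptional and generate $\ker\sigma_*$. In particular $\operatorname{RHom}(\mathcal O_X,N_0)=0$, so $(N_0,\mathcal O_X)$ is an exceptional pair. Put
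$$\mathcal G=\langle N_0,\mathcal O_X\rangle,\qquad \mathcal T=\{\mathcal O(1,0),\ \mathcal O(2,0),\ \mathcal O(1,-1),\ \mathcal O(2,-1)\}^\perp .$$

**The pair lies in $\mathcal T$.** For $a=1,2$, pushing forward to $Y$ gives
$$\begin{aligned}
\operatorname{RHom}(\mathcal O(a,0),\mathcal O_X)&=R\Gamma(\mathcal O_Y(-a))=0, &\qquad \operatorname{RHom}(\mathcal O(a,0),N_0)&=R\Gamma((\sigma_*N_0)(-a))=0,\\
\operatorname{RHom}(\mathcal O(a,-1),\mathcal O_X)&=R\Gamma(I_{P/Y}(1-a))=0, & \operatorname{RHom}(\mathcal O(a,-1),N_0)&=R\Gamma(\mathcal O_P(-a))=0 .
\end{aligned}$$

**Its right orthogonal in $\mathcal T$ is $\sigma^!\mathcal A_Y$.** By (4) for $a=1,2$, we may replace $\mathcal O(1,-1)$ and $\mathcal O(2,-1)$ by $N_1$ and $N_2$:
$$\mathcal T\cap\mathcal G^\perp=\{N_0,\ N_1,\ N_2,\ \mathcal O_X,\ \mathcal O(H),\ \mathcal O(2H)\}^\perp .$$
By (T2), the first three conditions say that an object has the form $\sigma^!A$. Since $\operatorname{RHom}(\mathcal O(aH),\sigma^!A)=\operatorname{RHom}(\mathcal O_Y(a),A)$, the last three say that $A\in\mathcal A_Y$.

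**Its left orthogonal in $\mathcal T$ is $\mathcal U$.** By Serre duality, ${}^\perp\mathcal G=\{N_0(2,1),\ \mathcal O(2,1)\}^\perp$. By (4), $N_0(2,1)$ is the cone of a map $\mathcal O(1,1)\to\mathcal O(2,0)$. Hence
$$\mathcal T\cap{}^\perp\mathcal G=\{\mathcal O(a,b):\ a=1,2,\ \ b=-1,0,1\}^\perp .$$
This is $\mathcal U$, because $\mathcal O(-1),\mathcal O,\mathcal O(1)$ generate $D^b(\mathbb P^2)$.

Proposition 2 and (T3) now give equivalences
$$D^b(\mathbb P^2,\mathcal B_0)\xrightarrow{\ \Phi\ }\mathcal U\xrightarrow{\ \mathbb L\ }\sigma^!\mathcal A_Y\simeq\mathcal A_Y .$$

It remains to identify the inverse. The functor $\Theta$ kills $\mathcal G$, because its left adjoint $\Phi$ takes values in ${}^\perp\mathcal G$. So $\Theta\mathbb L\Phi\cong\Theta\Phi\cong\mathrm{id}$. The inverse equivalence is therefore $\Theta\sigma^!$, which is the functor in the statement. ∎

## 5. Proof of Theorem A(b)

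It remains to pass from $\mathcal B_0$ to $(S,\mathcal B)$. This is classical algebra, which we include for completeness.

Since the rank of $q$ is everywhere at least $3$, Zariski locally there is an orthogonal basis $e_1,\dots,e_4$ of $E$ with $q(e_i)=a_i$ and $a_1,a_2,a_3$ invertible. Then $X$ has equation $\sum a_iw_i^2=0$. At the vertex $(0:0:0:1)$ of a singular fibre, the differential of this equation is $da_4$. It is nonzero because $X$ is smooth. So the discriminant, a section of $(\det E)^{-2}(4)=\mathcal O(6)$, defines a smooth sextic, and $S$ is a K3 surface.

Put $\alpha=e_1e_2$, $\beta=e_1e_3$ and $z=e_1e_2e_3e_4$. Then $z$ is central in $\mathcal B_0$, and
$$z^2=a_1a_2a_3a_4,\qquad\alpha^2=-a_1a_2,\qquad\beta^2=-a_1a_3,\qquad\alpha\beta=-\beta\alpha .$$
The elements $1,\alpha,\beta,\alpha\beta$ and their products with $z$ are, up to units, the eight even monomials. So $\mathcal B_0$ is locally the quaternion algebra $(-a_1a_2,-a_1a_3)$ over its centre $\mathcal O[z]$, whose spectrum is $S$. Thus $\mathcal B_0$ is the direct image of an Azumaya algebra $\mathcal B'$ on $S$. Since $S\to\mathbb P^2$ is finite, $D^b(\mathbb P^2,\mathcal B_0)\simeq D^b(S,\mathcal B')$.

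The generic fibre of the $\mathbb P^1$-fibration of lines is one ruling of the quadric $\{q=0\}$ over $k(S)$. Intersecting lines with the plane $w_4=0$ identifies this ruling with the conic $a_1w_1^2+a_2w_2^2+a_3w_3^2=0$. This is the Severi–Brauer conic of $(-a_1a_2,-a_1a_3)$. So $\mathcal B$ and $\mathcal B'$ have the same class in $\operatorname{Br}k(S)$.

As $S$ is smooth, $\operatorname{Br}S\to\operatorname{Br}k(S)$ is injective [Mi, IV.2.6]. Hence $\mathcal B$ and $\mathcal B'$ are Morita equivalent, and (a) gives $\mathcal A_Y\simeq D^b(S,\mathcal B)$. ∎

## 6. Proof of Theorem B

Now let $\sigma:X\to Y$ be the blow-up of the singular point $o=(1:0:\dots:0)$. In $\mathrm{Bl}_o\mathbb P^5$, where $z_i=tu_i$ for $i\ge1$, it has equation $z_0F_2(u)+tF_3(u)=0$. This shows that $\pi:X\to\mathbb P^4$ is the blow-up of $S$, so $X$ is smooth. It also shows that the exceptional divisor $Q$ of $\sigma$ is the quadric $\{F_2=0\}\subset\mathbb P^4$.

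Let $H$ and $h$ be the pullbacks of the hyperplane classes of $\mathbb P^5$ and $\mathbb P^4$. Then
$$Q=H-h,\qquad K_X=-3H+2Q=-H-2h .$$
We also have $\sigma_*\mathcal O_X=\mathcal O_Y$. Indeed, if $\bar Q$ is the exceptional divisor of $\mathrm{Bl}_o\mathbb P^5$, the ideal sheaf $\mathcal O(-3H+2\bar Q)$ of $X$ pushes forward to the ideal sheaf $\mathcal O(-3)$ of $Y$.

Apply (T3) to the exceptional pair $(\mathcal O(-2h),\mathcal O(-h))$ in $\mathcal T=\{\mathcal O,\mathcal O(h),\mathcal O(2h)\}^\perp$. By (T1) and (T2), its right orthogonal is $\ker\pi_*\simeq D^b(S)$. So its left orthogonal $\mathcal C$ is also equivalent to $D^b(S)$. By Serre duality,
$$\mathcal C=\{\mathcal O,\ \mathcal O(h),\ \mathcal O(2h),\ \mathcal O(H),\ \mathcal O(H+h)\}^\perp .$$

The equation of $Q$ gives maps
$$\mathcal O(h)\to\mathcal O(H),\qquad\mathcal O(H+h)\to\mathcal O(2H),\qquad\mathcal O(2h)\to\mathcal O(H+h),$$
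with cones $\mathcal O_Q$, $\mathcal O_Q$ and $\mathcal O_Q(1)$. So the five line bundles defining $\mathcal C$ generate the same subcategory as $\mathcal O,\ \mathcal O(H),\ \mathcal O(2H),\ \mathcal O_Q,\ \mathcal O_Q(1)$. Since $\omega_X|_Q=\mathcal O_Q(-2)$, Serre duality gives
$$\mathcal C=\{F:\ \sigma_*F\in\mathcal A_Y\ \text{ and }\ \operatorname{RHom}(F,\mathcal O_Q(-j))=0\text{ for }j=1,2\}. \tag{5}$$

Let $A\in\mathcal A_Y^{\rm perf}$. We have $\sigma_*\sigma^*A\cong A$ and $\sigma_*\mathcal O_Q(-j)=0$ for $j=1,2$, so $\sigma^*A\in\mathcal C$ by (5). Thus we may take $\rho_*=\sigma_*:\mathcal C\to\mathcal A_Y$ and $\rho^*=\sigma^*:\mathcal A_Y^{\rm perf}\to\mathcal C$. Then $\rho^*$ is left adjoint to $\rho_*$, and $\rho_*\rho^*\cong\mathrm{id}$.

Finally, $Y$ is Gorenstein and $A$ is perfect, so $\sigma^!A=\sigma^*A(2Q)$. The restriction $\sigma^*A|_Q$ is a finite sum of shifts of $\mathcal O_Q$. Hence the cone of $\sigma^*A\to\sigma^!A$ lies in the subcategory generated by $\mathcal O_Q(-1)$ and $\mathcal O_Q(-2)$. For $F\in\mathcal C$, (5) now gives
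$$\operatorname{Hom}(F,\sigma^*A)\cong\operatorname{Hom}(F,\sigma^!A)\cong\operatorname{Hom}(\sigma_*F,A).$$
So $\rho^*$ is also right adjoint to $\rho_*$. ∎

## References

- [AL] N. Addington, M. Lehn, *On the symplectic eightfold associated to a Pfaffian cubic fourfold*, J. reine angew. Math. 731 (2017).
- [ABB] A. Auel, M. Bernardara, M. Bolognesi, *Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems*, J. Math. Pures Appl. 102 (2014).
- [BLM+] A. Bayer, M. Lahoz, E. Macrì, H. Nuer, A. Perry, P. Stellari, *Stability conditions in families*, Publ. Math. IHÉS 133 (2021).
- [Be] A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978).
- [BK] W. Bichsel, M.-A. Knus, *Quadratic forms with values in line bundles*, Contemp. Math. 155 (1994).
- [Bo] A. Bondal, *Representations of associative algebras and coherent sheaves*, Math. USSR Izv. 34 (1990).
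- [BEH] R.-O. Buchweitz, D. Eisenbud, J. Herzog, *Cohen–Macaulay modules on quadrics*, Lecture Notes in Math. 1273 (1987).
- [CO] R. Cheng, N. Olander, *Derived categories of quadric bundles and moduli stacks of spinor sheaves*, arXiv:2602.20263.
- [F] C. Fietz, *Categorical resolutions of cuspidal singularities*, arXiv:2411.19380.
- [H1] D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford University Press, 2006.
- [H2] D. Huybrechts, *The Geometry of Cubic Hypersurfaces*, Cambridge University Press, 2023.
- [Ka] M. Kapranov, *On the derived categories of coherent sheaves on some homogeneous spaces*, Invent. Math. 92 (1988).
- [K1] A. Kuznetsov, *Derived categories of quadric fibrations and intersections of quadrics*, Adv. Math. 218 (2008); arXiv:math/0510670.
- [K2] A. Kuznetsov, *Derived categories of cubic fourfolds*, Progr. Math. 282 (2010), 219–243; arXiv:0808.3351.
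- [Mi] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.
- [MM] S. Mondal, A. Mukherjee, *On relative Ulrich bundles and generalized Clifford algebras*, arXiv:2604.01611.
- [Mo] R. Moschetti, *The derived category of a non generic cubic fourfold containing a plane*, arXiv:1607.06392.
- [O] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Russian Acad. Sci. Izv. Math. 41 (1993).
- [X] F. Xie, *Residual categories of quadric surface bundles*, arXiv:2203.01031.
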